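\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\YM}{\mathcal{YM}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm U}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bA}{\mathbf A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of uniform gap theorems]{Failure of uniform gap theorems for the Yang-Mills energy in exceptional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact manifolds with holonomy $\Gtwo$ and $\Spin(7)$, each of which carries, for one fixed metric, a sequence of irreducible Yang-Mills connections that are not instantons although the curvature component $F^7$ tends to zero with all derivatives. The ranks are unbounded. Hence exceptional holonomy admits no elliptic or parabolic gap theorem with a constant depending only on the manifold. In the $\Gtwo$ case the connections are local minimizers of the energy, so the analogue of the Bourguignon-Lawson-Simons stability theorem fails as well.
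\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact manifold of dimension $n=7$ or $8$ with holonomy $H=\Gtwo$ or $\Spin(7)$, and let $\Psi$ be its parallel $(n-4)$-form. Two-forms split as $\Lambda^2=\Lambda^2_7\oplus\mathfrak h$, and we write $F^7_A=\pi_7F_A$ for the first component of the curvature of a unitary connection $A$ on a bundle $E\to M$. The connection is an \emph{instanton} if
$$F_A^7=0,$$
and it is \emph{Yang-Mills} if
$$d_A^*F_A=0.$$
The energy satisfies
\begin{equation}\label{energy}
\YM(A)=\frac12\|F_A\|_{L^2}^2=\lambda(E)+\frac{n-4}{2}\|F^7_A\|_{L^2}^2,
\end{equation}
where $\lambda(E)$ is a Chern-Weil integral. Instantons are therefore minimizers. We are concerned with two possible converses: must a Yang-Mills connection be an instanton if $F^7_A$ is small (a \emph{gap theorem}), or if its second variation is nonnegative (a \emph{stability theorem})?

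Both kinds of theorem originate with Bourguignon, Lawson, and Simons \cite{BL,BLS}, who worked on $S^4$ with $F^+$ in place of $F^7$. Min-Oo \cite{MinOo} obtained a gap in $L^2$, and Gursky, Kelleher, and Streets \cite{GKS} improved the constant; see Waldron and Yin \cite{WY} for a recent refinement. Taniguchi \cite{Tan} proved a gap theorem for pseudo-holomorphic connections on positive quaternion-K\"ahler manifolds. Dayaprema and Waldron \cite{DW} showed that in these settings the Yang-Mills flow
\begin{equation}\label{ymf}
\frac{\partial A}{\partial\tau}=-d_A^*F_A
\end{equation}
carries every connection below the gap to an instanton; see also \cite{DWale}. The thresholds in \cite{BL,MinOo,GKS,Tan} and in \cite[Theorems 1.1 and 1.3]{DW} are \emph{uniform}: one constant serves for all bundles of all ranks.

The gap question for $\Gtwo$ and $\Spin(7)$ is singled out as open in \cite[\S1]{DW}. Unlike the K\"ahler case, it has no abelian counterexamples, because every harmonic 2-form takes values in $\mathfrak h$ when the holonomy is exactly $H$. As for stability, Stern \cite{Stern} extended the Bourguignon-Lawson-Simons argument to Calabi-Yau threefolds and suggested that it should also yield results for $\Gtwo$. Huang \cite{Huang} proved a stability theorem for holonomy $\Gtwo$ under an additional condition on the curvature.

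We show that the uniform gap theorem is false for both groups, and that the stability theorem is false for $\Gtwo$.

\subsection{Yang-Mills connections arbitrarily close to the instanton equation}
We write $|\cdot|$ for the operator norm on $\End E$, and $|\cdot|_{\HS}$ for the larger, unnormalized Hilbert-Schmidt norm which defines $\YM$.

\begin{thm}\label{thm:gap}
Let $H=\Gtwo$ or $\Spin(7)$. There exist a compact, simply connected manifold $M$ with holonomy $H$ and constants $C_j$, $j \geq 0$, as follows. For every sufficiently large $N$ there is a smooth irreducible Yang-Mills connection $A_N$, on a Hermitian bundle over $M$ of rank at most $4N$, which is not an instanton and satisfies
\begin{equation}\label{mainbounds}
\sup_M\big|\nabla^{j}F^7_{A_N}\big|_{\HS}\le \frac{C_j}{\sqrt N},\qquad \sup_M\big|\nabla^jF_{A_N}\big|\le C_j .
\end{equation}
In particular, $0<\YM(A_N)-\lambda(E)\le C/N$.
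\end{thm}

Since each $A_N$ is a stationary solution of (\ref{ymf}), we obtain:

\begin{cor}
Let $M$ be as in Theorem \ref{thm:gap}, and let $\|\cdot\|$ be any Lebesgue, Morrey, Sobolev, or H\"older norm. There is no $\eps>0$ such that every Yang-Mills connection over $M$ with $\|F^7\|<\eps$ is an instanton. Nor is there an $\eps>0$ such that (\ref{ymf}) converges to an instanton whenever $\|F^7\|<\eps$ initially.
\end{cor}

\begin{rmk}
The ranks in Theorem \ref{thm:gap} must tend to infinity. Otherwise (\ref{mainbounds}) would give a subsequence converging smoothly to an instanton, contrary to the \L ojasiewicz inequality \cite[Appendix B]{DW}. We do not decide whether there is a gap depending on the bundle, or on its rank, when the curvature is allowed to be unbounded.
\end{rmk}

\subsection{Local minimizers}

\begin{thm}\label{thm:stable}
For $H=\Gtwo$, the connections $A_N$ in Theorem \ref{thm:gap} can be chosen to be local minimizers of $\YM$ in the $C^2$ topology. Moreover, every torsion-free $\Gtwo$-structure on $M$ sufficiently close to the given one admits an irreducible local minimizer which is not an instanton.
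\end{thm}

Thus a stability theorem for holonomy $\Gtwo$ requires some additional condition, as in \cite{Huang}; the unconditional statement announced in arXiv:1502.02090 does not hold for stable connections.

\subsection{Outline of the proof}
Our manifolds are Joyce resolutions of flat orbifolds, finitely covered by orbifolds that fiber over a torus $T$ of dimension two or three. A bundle $V\to T$ with connection $B$ determines a bundle on $M$ of four times the rank. When $B$ is a flat line bundle, a symmetry allows us to correct the induced connection to an exact instanton. We expand the correction in a Fourier series in the holonomy of $B$, and then substitute the parallel transport of an arbitrary connection. This gives connections $\bA_B$ with $|F^7_{\bA_B}|\le C\|F_B\|$ on a fixed manifold $M$.

Now take $V$ of rank $N$ and degree one. Its curvature can be of size $1/N$, but cannot vanish. The central estimate, Theorem \ref{thm:apriori}, says that $F^7$ controls both $F_B$ and the distance to $\bA_B$, with constants independent of the rank. It confines the flow starting at $\bA_B$ to a region with bounded curvature and no instantons.

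The gluing of flat orbifold bundles to instantons on ALE spaces, and the blowup method in \S\ref{s:linear}, follow Walpuski \cite{Wal}; see also \cite{Platt} and, for $\Spin(7)$, \cite{GPTW}. Finite symmetries were used to remove obstructions in this setting by Dwivedi, Platt, and Walpuski \cite{DPW}, and by Gutwein \cite{Gut}, who constructed a one-parameter family of $\Gtwo$-instantons. The bundles $V$ are the geometric form of Voiculescu's almost commuting unitary matrices \cite{Voi,EL}, and treating an almost flat bundle as an approximate representation is an idea of Connes, Gromov, and Moscovici \cite{CGM}.

\section{Preliminaries}

\subsection{Conventions}\label{ss:conventions}
Constants never depend on the rank of a bundle. Two principles make this possible. First, a H\"older norm of a matrix-valued function $s$, taken in the operator norm, is comparable to the supremum of the norms of the scalar functions $\langle sv,v'\rangle$ over unit vectors $v,v'$. Scalar Schauder estimates therefore apply in a radial gauge. Second, the maximum principle applies to the largest eigenvalue of a Hermitian endomorphism. We write $\Delta=-d^*d$ on functions.

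If $\pi_7f=0$ then $*f=-f\wedge\Psi$. So a closed 2-form with $\pi_7f=0$ is harmonic. Also, $\pi_7$ is injective on $\Lambda^2\R^d\subset\Lambda^2\R^n$ for $d\le3$, since every such form has $f\wedge f=0$.

\subsection{The orbifolds}
Let $(n,d)=(7,3)$ or $(8,2)$. Write points of $\R^n=\R^d\times\R^{n-d}$ as $(y,z)$, and put $T=\R^d/\Z^d$. A \emph{half-turn} is an isometric involution $\iota$ whose fixed plane has codimension four. If $\iota$ preserves a flat $H$-structure, we orient its normal space so that anti-self-dual forms lie in $\mathfrak h$.

\begin{lemma}\label{lemma:orbifolds}
There are crystallographic groups $G\lhd\hat G$, preserving this splitting and a flat $H$-structure, with the following properties. For $n=7$ we have $G=\hat G$.
\begin{enumerate}
\item $G$ is generated by half-turns and preserves no nonzero constant 2-form. Each nontrivial stabilizer in $G$ is generated by one half-turn, or by two whose fixed planes are orthogonal complements. Let $S$ be the union of the fixed planes.
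\item $\hat G$ has a normal subgroup $G_0=\Z^d\times\Phi$ of index four. Here $\Z^d$ translates $y$, the group $\Phi$ acts only on $z$, and the linear parts of $\Phi$ have no common nonzero fixed vector in $\R^{n-d}$.
\item There is a character $\chi:\Phi\to\U(1)$ whose four conjugates under $\hat G/G_0$ have distinct restrictions to the translations in $\Phi$.
\item There is a map $\sigma(y,z)=(y_0-y,-z)$, with fixed point outside $S$, which normalizes $G$, $\hat G$, and $\Phi$, and satisfies $\chi(\sigma g\sigma^{-1})=\overline{\chi(g)}$.
\item The normal spaces of the half-turns $\iota\in G$ carry positively oriented orthogonal complex structures $J_\iota$ such that $g_*J_\iota=J_{g\iota g^{-1}}$ for $g\in\hat G$, and $\sigma_*J_\iota=-J_{\sigma\iota\sigma^{-1}}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. Since $d<4$, each plane in $S$ projects to a proper affine subspace of $\R^{n-d}$. We may therefore fix $z_0$ such that $T_0=\R^d\times\{z_0\}$ has positive distance from $S$.

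\subsection{The Eguchi-Hanson space}
Let $Y$ be the minimal resolution of $(\R^4,J)/\pm1$. Let $r$ be the radius and $\theta$ the Hopf contact form of $J$, completed to an orthonormal coframe $\theta,\theta_1,\theta_2$ of the unit sphere. The Eguchi-Hanson metric of scale $t$ is
$$(1-t^4\rho^{-4})^{-1}d\rho^2+\rho^2\left(\theta_1^2+\theta_2^2+(1-t^4\rho^{-4})\theta^2\right),\qquad \rho^4=r^4+t^4 .$$
On the flat line bundle with holonomy $-1$, the connection $d+it^2\rho^{-2}\theta$ extends to an anti-self-dual connection on a line bundle $L\to Y$ of degree $\pm1$. Clifford multiplication by its curvature has norm $4t^2\rho^{-4}$.

For $t=1$ and a function $u$ of $x=\rho^2\ge1$, we have $\Delta u=\frac4x\left((x^2-1)u'\right)'$. It follows that for $0<\nu<1$, and by scaling for all $t$,
\begin{equation}\label{barrier}
\Delta\rho^{1-\nu}\ge2(1-\nu)\rho^{-1-\nu}.
\end{equation}

\begin{lemma}\label{lemma:supersolution}
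For $t=1$ there is a function $\psi$ on $Y$, bounded between positive constants, with $\Delta\psi+4\rho^{-4}\psi<0$.
\end{lemma}
\begin{proof}
We need $((x^2-1)\psi')'+\psi/x<0$. For $(x+\frac12)^{-1}$ the left side equals $(\frac14-x)x^{-1}(x+\frac12)^{-3}$, which is negative. For $1+x^{-1/2}$ it is negative when $x$ is large. Take the first function plus a small positive multiple of the second.
\end{proof}

\subsection{Joyce's resolution}
Resolve $\R^n/G$ using the complex structures $J_\iota$, with local models $\R^{n-4}\times Y$ and $Y\times Y$. The result is a compact manifold $M$. Cutting off each Eguchi-Hanson structure equivariantly at a small fixed radius gives an $H$-structure $\Psi_t$, with metric $g_t$. It is the product structure near the exceptional set, and it converges smoothly to the flat structure away from $S$. Put
$$w=t+\operatorname{dist}(\cdot,S).$$
The balls $\mathcal B_x$ of radius a small fixed multiple of $w(x)$ have uniformly bounded geometry after rescaling by $w(x)^{-1}$. H\"older norms on $\mathcal B_x$ will be scale-invariant: a derivative of order $j$ is multiplied by $w(x)^j$, and similarly for H\"older quotients. We fix the H\"older exponent $\kappa=\frac1{10}$.

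\begin{thm}[Joyce]\label{thm:joyce}
There exists $c>0$ such that for small $t$, $M$ carries a smooth torsion-free $H$-structure $\tilde\Psi_t$ with
$$\sup_x\|\tilde\Psi_t-\Psi_t\|_{C^{0,\kappa}(\mathcal B_x)}\le Ct^c .$$
It is invariant under $\hat G/G$, and $\sigma^*\tilde\Psi_t=(-1)^n\tilde\Psi_t$.
\end{thm}

For $n=7$, see \cite[Ch. 11]{Joyce}, and \cite[\S4]{Wal} for the H\"older estimate. For $n=8$, see \cite[Ch. 13]{Joyce}. Theorem 13.6.1 and Proposition 13.7.1 there bound the correction to Joyce's approximate structure by $Ct^{1/3}$ in $C^0$, and its derivative by $Ct^{2/15}$ in $L^{10}$ (see also \cite[\S2.2]{GPTW}). Morrey's inequality and interpolation give the H\"older bound. Joyce's approximate structure differs from $\Psi_t$ only in the treatment of the Eguchi-Hanson tails, which contributes a positive power of $t$ in these norms. In both cases the approximate data can be chosen equivariantly, and the correction is obtained from them by a canonical iteration, so it inherits their symmetries.

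The manifold $M$ is simply connected, because $G$ is generated by elements with fixed points. For $n=7$ the holonomy is therefore $\Gtwo$ \cite[Prop. 10.2.2]{Joyce}. For $n=8$ it is $\Spin(7)$ unless there is a nonzero parallel 2-form \cite[\S10.6]{Joyce}. By the $L^{10}$ estimate, parallel 2-forms of unit length for a sequence $t\to0$ would subconverge away from $S$ to a nonzero $G$-invariant constant form. Hence the holonomy is exactly $H$ for small $t$.

Until \S\ref{s:flow}, norms, adjoints, and $\pi_7$ refer to $\Psi_t$. Let $\tilde\pi_7$ be the projection defined by $\tilde\Psi_t$, and put $P=\pi_7\tilde\pi_7$. The instanton equation for $\tilde\Psi_t$ is then $PF_A=0$, and $P-\pi_7=O(t^c)$ in $C^{0,\kappa}(\mathcal B_x)$.

\subsection{Bundles induced from the base}
In the tube around each plane of $S$, multiply the normal coordinate by a fixed function of $r/\sqrt t$ which is zero for $r\le\sqrt t$ and one for $r\ge2\sqrt t$. These maps commute where two planes cross. Composing them with the projection to $\R^d$ gives a map $p:\R^n\to\R^d$, equivariant under $\hat G$ and $\sigma$. It satisfies $|\nabla^jp|\le C_jw^{1-j}$ for $j\geq 1$.

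Let $V\to T$ be a Hermitian bundle with a connection $B$ of class $C^{1,\kappa}$. Twisting by $\chi$ makes $p^*V$ a $G_0$-equivariant bundle on $\R^n$. Form the induced $\hat G$-equivariant bundle with connection
$$\tilde E=\bigoplus_{q\in G_0\backslash\hat G}q^*(p^*V\otimes\chi).$$
An endomorphism $s$ of $\tilde E$ has blocks $s_{qq'}$. For an $\End V$-valued form $b$ on $T$, we let $p^*b$ denote the diagonal form with blocks $(pq)^*b$.

On the tube $r\le\sqrt t$ of a half-turn $\iota$, the bundle $\tilde E$ and its connection are pulled back from the fixed plane, where $\iota$ acts as a parallel involution. Let $e_\iota$ be the projection onto its $(-1)$-eigenspace. Add to the connection the form $e_\iota\otimes it^2\rho^{-2}\theta$, cut off between $r=\frac12\sqrt t$ and $r=\sqrt t$. The quotient by $G$ now extends to a bundle $E\to M$, depending only on $V$ and $t$, with a connection $A_B$. Locally on $M$,
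\begin{equation}\label{localform}
(E,A_B)=\bigoplus_{i=1}^4 L_i\otimes p_i^*(V,B).
\end{equation}
Here each $p_i$ is one of the maps $pq$, and each $L_i$ is trivial or a product of cut-off copies of $L$, at most one from each Eguchi-Hanson factor. We have $A_{B+b}=A_B+p^*b$.

The finite group $\hat G/G$ acts on $E$. \emph{All connections on $E$, and all $\End E$-valued sections, are assumed to be invariant under this action.} For $n=7$ this is no restriction.

\subsection{Weighted norms}
Fix $\nu\in(0,1)$ with $\nu>1-c$. For $\End E$-valued tensors, using $A_B$ to differentiate, set
$$\|s\|_1=\sup_xw(x)^{\nu}\|s\|_{C^{1,\kappa}(\mathcal B_x)},\qquad\|s\|_0=\sup_xw(x)^{1+\nu}\|s\|_{C^{0,\kappa}(\mathcal B_x)}.$$
Then $\|s\otimes s'\|_0\le C\|s\|_1\|s'\|_1$. On $T$, we write $\|b\|$ for the $C^{1,\kappa}$ norm of a 1-form and $\|F_B\|$ for the $C^{0,\kappa}$ norm of the curvature. We always assume $\|F_B\|\le1$. We have $\|p^*b\|_1\le C\|b\|$ and $\|p^*F_B\|_0\le C\|F_B\|$.

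The curvature is $F_{A_B}=p^*F_B+F_L$, where $F_L$ comes from the $L_i$. The contribution of each tube is $O(t^2\rho^{-4})$, and it takes values in $\mathfrak h$ outside the cutoff region. Hence
\begin{equation}\label{error}
\|\pi_7F_L\|_0+\|PF_L\|_0\le C\big(t^{(1+\nu)/2}+t^{c+\nu-1}\big)\longrightarrow0\qquad(t\to0).
\end{equation}

\section{A linear estimate independent of the rank}\label{s:linear}

Let $W^+=\R\oplus\Lambda^2_7$. For $n=8$, let $W^-=\Lambda^1$ and $Da=(d^*a,\pi_7da)$. For $n=7$, let $W^-=\Lambda^1\oplus\R$ and
$$D(a,\zeta)=\big(d^*a,\ \pi_7da+\nabla\zeta\lrcorner\Psi_t\big);$$
a 1-form $a$ is identified with $(a,0)$. With suitable constant weights on the summands, $D$ is the Dirac operator wherever $\Psi_t$ is torsion-free. We couple $D$ to $A_B$ on $\End E$, and write $\mathcal D$ for either $D$ or $D^*$.

\subsection{Limits}\label{ss:limits}
We will often consider sequences, with the index suppressed, along which $t\to0$ and $\|F_B\|\to0$ while the rank is arbitrary. Trivialize $V$ over $\R^d$ by radial parallel transport. The connection forms then tend to zero in $C^{0,\kappa}_{loc}$.

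By a \emph{limit} of a sequence of sections $s$ we mean a subsequential limit, on $\R^n\setminus S$, of coefficients $\langle s_{qq'}v,v'\rangle$, where $v,v'$ are sequences of unit vectors. The operator norm of a block at a point is attained by a coefficient. Consequently, for an equicontinuous sequence, a bound valid for all limits holds for $|s|$ on compact subsets of $\R^n\setminus S$, up to a fixed factor and an error $o(1)$.

If $\|s\|_1$ is bounded, then limits exist in $C^1_{loc}$ and satisfy $|s|+w|\nabla s|\le Cw^{-\nu}$. As $S$ has codimension four, they belong to $W^{1,1}_{loc}(\R^n)$, and their integrals over unit balls are uniformly bounded. In particular, a limit solving $\mathcal Ds=0$ is harmonic on all of $\R^n$ and bounded, hence constant.

\subsection{The estimate}
Fix $x_0\notin S$, and let $\Pi s$ be the component of $s_{11}(x_0)$ in the subspace of $W^\pm$ fixed by the linear parts of $\Phi$. For a 1-form this is the $\R^d$-component, by Lemma \ref{lemma:orbifolds}(2).

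\begin{lemma}\label{lemma:linear}
If $t$ and $\|F_B\|$ are sufficiently small, then
$$\|s\|_1\le C\big(\|\mathcal Ds\|_0+|\Pi s|\big).$$
\end{lemma}
\begin{proof}
Otherwise there is a sequence as in \S\ref{ss:limits} with $\|s\|_1=1$ and $\|\mathcal Ds\|_0+|\Pi s|\to0$. By the Schauder estimates there are points $x$ at which $w^\nu|s|$ is bounded below.

Every limit of $s_{qq'}$ is constant. If $q\ne q'$, some translation in $\Phi$ multiplies it by a scalar other than one, by Lemma \ref{lemma:orbifolds}(3), so it vanishes. A limit of $s_{11}$ is $\Phi$-invariant, so it vanishes because $\Pi s\to0$. The other diagonal blocks are $\hat G$-translates of $s_{11}$. It follows that $w(x)\to0$.

Rescale about $x$ by $w(x)^{-1}$, trivialize $V$ radially near the points $p_i(x)$, and take a limit of coefficients in (\ref{localform}). We obtain a nonzero solution of $\mathcal Ds=0$ with $|s|\le Cw^{-\nu}$ on a model space.

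If $w(x)/t\to\infty$, then after passing to a finite cover the model is $\R^n$ minus one or two planes of codimension four. As in \S\ref{ss:limits}, $s$ is constant. It decays away from the planes, so it is zero.

Otherwise we may normalize $t=1$, and the model is $\R^{n-4}\times Y$ or $Y\times Y$. The spinor $s$ is twisted by $L^{-1}$, $L^0$, or $L$ on each factor $Y$. On $\R^{n-4}\times Y$, the Weitzenb\"ock formula and Kato's inequality give
$$\Delta|s|\ge-4\rho^{-4}|s|$$
where $s\neq0$. By Lemma \ref{lemma:supersolution}, $|s|/\psi$ cannot attain a positive maximum. But $|s|\to0$ uniformly as $\rho\to\infty$, so the supremum is attained after replacing $s$ by a limit of translates. Thus $s=0$. On $Y\times Y$, a divergent sequence of points either has $w\to\infty$ or subconverges to the model just treated. So $s$ tends to zero at infinity, and the same maximum principle, with the product of two copies of $\psi$, gives $s=0$. In every case we have a contradiction.
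\end{proof}

\section{Deformation to instantons and almost-instantons}

\subsection{A torus of instantons}
Let $B_k$ be the flat line bundle on $T$ corresponding to a point $k$ of the dual torus $T^*$. Locally in $k$ we may write $B_k=d+ik\cdot dy$, and derivatives in $k$ refer to this gauge.

\begin{thm}\label{thm:family}
For small $t$ there is a smooth family of skew-Hermitian 1-forms $\fa_k$, $k\in T^*$, such that $A_{B_k}+\fa_k$ is an instanton for $\tilde\Psi_t$. For every $j$, we have $\sup_k\|\partial_k^j\fa_k\|_1\to0$ as $t\to0$.
\end{thm}
\begin{proof}
Complex conjugation identifies $\sigma^*B_k$ antilinearly with $B_k$. By Lemma \ref{lemma:orbifolds}(4), this induces an antilinear lift of $\sigma$ to $\tilde E$ which preserves the first summand. By (5), $\sigma$ reverses the forms $\theta$, so the lift preserves $A_{B_k}$. It defines an involution on skew-Hermitian sections of $W^\pm\otimes\End E$, where for $n=7$ we give $\zeta$ an extra minus sign. This involution commutes with $D$. Call its fixed points \emph{real}.

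Take $x_0$ to be the fixed point of $\sigma$. There $\sigma$ acts trivially on $W^+$, while conjugation acts by $-1$ on $i\R$. So every real section $v$ of $W^+\otimes\End E$ has $\Pi v=0$, and Lemma \ref{lemma:linear} gives
\begin{equation}\label{adjoint}
\|v\|_1\le C\|D^*v\|_0\le C\|D^*v\|_1 .
\end{equation}
Hence $DD^*$ is invertible on real sections. We claim that also
\begin{equation}\label{rightinverse}
\|D^*v\|_1\le C\|DD^*v\|_0 .
\end{equation}
If not, take a sequence with $t\to0$, $u=D^*v$, $\|u\|_1=1$, and $\|Du\|_0\to0$. Any limit of $u$ is a constant. By (\ref{adjoint}), it is equal to $D^*v_\infty$ for some $v_\infty$ with bounded integrals over unit balls. Averaging against a cutoff at a large scale shows that the constant is zero. So $\Pi u\to0$, contradicting Lemma \ref{lemma:linear}.

Thus $R_k=D^*(DD^*)^{-1}$ is a uniformly bounded right inverse on real sections. Locally $D$ is affine in $k$, and $\partial_kD$ is a uniformly bounded multiplication operator. Differentiating the formula for $R_k$ and using (\ref{adjoint}) and (\ref{rightinverse}), we find that all its $k$-derivatives are uniformly bounded.

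Write $A=A_{B_k}$, and consider the equations
$$d_A^*a=0,\qquad P\big(F_{A+a}+\nabla_{A+a}\zeta\lrcorner\tilde\Psi_t\big)=0,$$
omitting $\zeta$ if $n=8$. They respect the involution. For $(a,\zeta)=R_kf$ they take the form
$$f+\mathcal L_kf+\mathcal Q_k(f,f)=-(0,PF_L),$$
where $\mathcal L_k=O(t^c)$ and $\mathcal Q_k$ is bounded in $\|\cdot\|_0$, together with their $k$-derivatives. By (\ref{error}) and the contraction principle there is a unique small real solution, and it tends to zero with all its $k$-derivatives. It depends only on the flat bundle $B_k$, and it is smooth by elliptic regularity. For $n=7$, the Bianchi identity and the closedness of $*\tilde\Psi_t$ show that $\tilde\pi_7F_{A+a}$ and $\nabla_{A+a}\zeta\lrcorner\tilde\Psi_t$ are $L^2$-orthogonal for the torsion-free metric, so both vanish. Set $\fa_k=a$.
\end{proof}

\subsection{Replacing flat bundles by almost flat bundles}
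Let $U_B(\ell)$ denote parallel transport along a geodesic segment $\ell$ in $T$. With respect to (\ref{localform}), the $(i,j)$ entry of $\fa_k(x)$ lies in
$$\Lambda^1\otimes L_i\otimes L_j^{-1}\otimes\operatorname{Hom}\big((B_k)_{p_j(x)},(B_k)_{p_i(x)}\big).$$
Its Fourier expansion in $k$ reads
$$(\fa_k)_{ij}(x)=\sum_\ell\fa_{ij,\ell}(x)\,U_{B_k}(\ell),\qquad\fa_{ij,\ell}(x)\in\Lambda^1\otimes L_i\otimes L_j^{-1},$$
where $\ell$ runs over all geodesic segments from $p_j(x)$ to $p_i(x)$. For an arbitrary $(V,B)$, define
$$(Q_B\fa)_{ij}(x)=\sum_\ell\fa_{ij,\ell}(x)\,U_B(\ell),\qquad\bA_B=A_B+Q_B\fa .$$
The changes of frame in (\ref{localform}), and the action of $\hat G$, only combine copies of $V$ over the same point of $T$, with scalar coefficients independent of $B$. So $Q_B\fa$ is globally defined and invariant. It is skew-Hermitian, since reversing $\ell$ replaces $U_B(\ell)$ by its adjoint.

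\begin{lemma}\label{lemma:quantization}
There are numbers $\eps_t\to0$ such that for all $V$, all $\|F_B\|\le1$, and all $\|b\|\le1$,
\begin{align}
\|Q_B\fa\|_1&\le\eps_t,\label{Q1}\\
\|Q_{B+b}\fa-Q_B\fa\|_1&\le\eps_t\big(\|b\|+\|F_B\|\big),\label{Q2}\\
\|PF_{\bA_B}-P\,p^*F_B\|_0&\le\eps_t\|F_B\|.\label{Q3}
\end{align}
\end{lemma}
\begin{proof}
The covariant derivative of $U_B(\ell)$ with respect to the endpoints is an integral along $\ell$ of $F_B$, composed with parallel transports. The holonomy around a triangle differs from the identity by at most its area times $\sup|F_B|$. So the following hold as functions of the endpoints, up to a fixed polynomial in the lengths of the segments:
\begin{itemize}
\item $\nabla U_B(\ell)=O(\|F_B\|)$ in $C^{0,\kappa}$;
\item $U_B(\ell)U_B(\ell')-U_B(\ell'')=O(\|F_B\|)$ in $C^1$, where $\ell''$ is the segment homotopic to the concatenation;
\item $U_{B+b}(\ell)-U_B(\ell)=O(\|b\|+\|F_B\|)$ in $C^{1,\kappa}$.
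\end{itemize}
By Theorem \ref{thm:family}, for every $m$ the local weighted norm of $\fa_{ij,\ell}$ is $o(1)(1+|\ell|)^{-m}$. Summing over $\ell$ gives (\ref{Q1}) and (\ref{Q2}). Defining $Q_B$ on families of 2-forms in the same way, we also get
$$\big\|d_{A_B}Q_B\fa+Q_B\fa\wedge Q_B\fa-Q_B\big(d_{A_{B_k}}\fa_k+\fa_k\wedge\fa_k\big)\big\|_0\le o(1)\|F_B\|.$$
Now $Q_B$ commutes with $P$, and $Q_BF_L=F_L$ since only constant segments occur in $F_L$. So (\ref{Q3}) follows by applying $Q_B$ to the identity $P(F_L+d_{A_{B_k}}\fa_k+\fa_k\wedge\fa_k)=0$.
\end{proof}

The point of (\ref{Q3}) is that the gluing error is multiplied by $\|F_B\|$. This will allow us to let the rank tend to infinity with $t$ fixed.

\section{The a priori estimate}

Fix $V$, and let $A$ be a smooth connection on the associated bundle $E$. Define
$$\delta(A)=\inf\big\{\|F_B\|+\|a\|_1\ :\ u(A)=\bA_B+a\big\},$$
where $B$ runs over connections on $V$ and $u$ over $C^{2,\kappa}$ gauge transformations of $E$. When $\|F_B\|+\|a\|_1\le1$, the weighted norms defined by $A_B$ and by $u(A)$ are uniformly equivalent. In particular, $\delta$ is continuous in the $C^2$ topology on the set $\{\delta<1\}$.

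\begin{thm}\label{thm:apriori}
There exist $t_0,\eta,C>0$, independent of $V$, such that if $t<t_0$ and $\delta(A)<\eta$, then
$$\delta(A)\le C\|PF_A\|_0 .$$
\end{thm}
\begin{proof}
Suppose not. Then there is a sequence with $t\to0$ and $A=\bA_B+a$, for which
$$0<m:=\|F_B\|+\|a\|_1\le2\delta(A),\qquad m\to0,\qquad\|PF_A\|_0=o(m).$$
We will change $B$ and the gauge so as to reduce $m$ by more than half. Unlabelled derivatives are those of $A_B$.

\medskip
\emph{Step 1. We may assume that $\|F_B\|=o(m)$ and $\|a\|_1\le Cm$.}

Let $f=p^*F_B+da$. By (\ref{Q1}) and (\ref{Q3}),
\begin{equation}\label{linearized}
\|\pi_7f\|_0=o(m).
\end{equation}
Any limit of $f/m$ has the form $f_\infty=F_\infty+da_\infty$, where $F_\infty$ is a bounded closed form with values in $\Lambda^2\R^d$. It is closed on $\R^n$ and satisfies $\pi_7f_\infty=0$, so it is harmonic. Its integrals over unit balls are bounded, so it is constant. Averaging against a cutoff at a large scale removes $da_\infty$, and shows that $f_\infty\in\Lambda^2\R^d$. By \S\ref{ss:conventions}, we conclude that $f_\infty=0$. Thus $f=o(m)$ uniformly near $T_0$.

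Near $T_0$ we also have $df=[p^*F_B\wedge a]=O(m^2)$. The symbol of $d$ is injective on $\mathfrak h$, which contains no nonzero decomposable form. So the interior Schauder estimate and (\ref{linearized}) give $f=o(m)$ in $C^{0,\kappa}$ near $T_0$.

Let $b$ be the pullback of $a_{11}$ to $T_0$, regarded as a 1-form on $T$. Then $\|b\|\le Cm$, and
$$F_{B+b}=f_{11}|_{T_0}+b\wedge b=o(m).$$
Replace $B$ by $B+b$ and adjust $a$ so that $A$ is unchanged. By (\ref{Q2}), the new form satisfies $\|a\|_1\le Cm$.

After this replacement, (\ref{linearized}) reads $\|\pi_7da\|_0=o(m)$. The argument above now shows that every limit $a_\infty$ of $a/m$ is closed.

\medskip
\emph{Step 2. An approximate Coulomb gauge.}

The Laplacian on $\End E$ has small eigenvalues, so we introduce a mass. Fix $\mu\in(0,1)$, to be chosen at the end. In the rest of the proof, $C$ is independent of $\mu$, while $C_\mu$ and the $o(1)$ terms may depend on it. Solve
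$$(d^*d+\mu^2)\xi=d^*a,\qquad\text{and put}\qquad a'=a-d\xi .$$
Subtract from a large constant the functions $\rho^{1-\nu}$, cut off at a fixed radius around each component of the singular set. By (\ref{barrier}), a multiple of the result is a function $0\le h\le C_\mu$ with $(-\Delta+\mu^2)h\ge w^{-1-\nu}$. The maximum principle gives $|\xi|\le C_\mu m$, and the Schauder estimates give
\begin{equation}\label{xischauder}
\sup_x\|\xi\|_{C^{2,\kappa}(\mathcal B_x)}\le C\big(\sup|\xi|+m\big).
\end{equation}
We have $Dd\xi=(d^*a-\mu^2\xi,\ [\pi_7F_{A_B},\xi])$. Lemma \ref{lemma:linear} and (\ref{error}) therefore yield
\begin{equation}\label{dxi}
\|d\xi\|_1\le C_\mu m,\qquad\|Da'\|_0\le\mu^2\|\xi\|_0+o(m).
\end{equation}
Moreover, the gauge transformation $e^\xi$ takes $A$ to $\bA_B+a'+o(m)$, in the norm $\|\cdot\|_1$.

Consider simultaneous limits of $a/m$, $\xi/m$, and $a'/m$. Let $K_\mu$ be the fundamental solution of $-\Delta+\mu^2$ on $\R^n$. Since $\xi_\infty$ is bounded and $a_\infty$ is closed,
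$$\xi_\infty=K_\mu*d^*a_\infty,\qquad a'_\infty=a_\infty-K_\mu*dd^*a_\infty=\mu^2K_\mu*a_\infty .$$
The average of $w^{-\nu}$ over any ball of radius $R$ is at most $C(1+R^{-\nu})$. As $\nu<1$, this implies $|\nabla K_\mu|*w^{-\nu}\le C/\mu$. Hence
\begin{equation}\label{limitbounds}
|\xi_\infty|\le C/\mu,\qquad|\nabla a'_\infty|\le C\mu .
\end{equation}
Every point can be joined to $\{w\ge\eps\}$ by a path along which $\int w^{-\nu}\le C\eps^{1-\nu}$. So the first bounds in (\ref{dxi}) and (\ref{limitbounds}) give $\sup|\xi|\le(C/\mu+o(1))m$ on all of $M$. By (\ref{xischauder}) and (\ref{dxi}),
\begin{equation}\label{Daprime}
\|Da'\|_0\le(C\mu+o(1))m .
\end{equation}

\medskip
\emph{Step 3. Absorbing $a'$ into $B$.}

By (\ref{limitbounds}), we have $|\nabla a'|\le(C\mu+o(1))m$ near $T_0$. Apply the Schauder estimate, in a radial gauge, to $a'$ minus its value at a point. Together with (\ref{Daprime}), this gives the same bound for $\nabla a'$ in $C^{0,\kappa}$. The pullback $b'$ of $a'_{11}$ to $T_0$ therefore satisfies
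$$\|b'\|\le C_\mu m,\qquad\|\nabla_Bb'\|_{C^{0,\kappa}}+\|F_{B+b'}\|\le(C\mu+o(1))m .$$
Now $Dp^*b'$ consists of terms involving $\nabla_Bb'$ and the term $b'(\Delta p)$. We have $\|\Delta p\|_0=O(t^{\nu/2})$. So $s=a'-p^*b'$ satisfies $\|Ds\|_0\le(C\mu+o(1))m$. Taking $x_0\in T_0$, we also have $\Pi s=0$. By Lemma \ref{lemma:linear},
$$\|s\|_1\le(C\mu+o(1))m .$$
Finally, (\ref{Q2}) gives $e^\xi(A)=\bA_{B+b'}+s+o(m)$. Therefore $\delta(A)\le(C\mu+o(1))m$. For small $\mu$ this contradicts $m\le2\delta(A)$.
\end{proof}

\section{Deformation to non-instantons}\label{s:flow}

Fix a sufficiently small $t$ once and for all. From now on, $M$ carries the torsion-free structure $\tilde\Psi_t$, and constants may depend on $t$. Theorem \ref{thm:apriori} and the definition of $\delta$ give the implication
\begin{equation}\label{trap}
\delta(A)<\eta\quad\Longrightarrow\quad\|F_A\|_{C^{0,\kappa}}\le K\quad\text{and}\quad\delta(A)\le C\|F^7_A\|_{C^{0,\kappa}},
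\end{equation}
in operator norms, with constants independent of $V$.

\subsection{Estimates along the flow}

\begin{lemma}\label{lemma:flow}
Suppose that $A(\tau)$ solves (\ref{ymf}) on $[0,\tau_1)$, with $|F|\le K$. Then for $1\le\tau<\tau_1$ and every $j \geq 0$,
$$|\nabla^jF|\le C_j,\qquad|\nabla^jF^7|_{\HS}\le C_j\|F^7(0)\|_{L^2}.$$
For $\tau\le1$ we have $|\nabla F|\le C(1+\sup|\nabla F(0)|)$ and $|F^7|_{\HS}\le C\sup|F^7(0)|_{\HS}$. The constants depend only on $M$, $K$, and $j$.
\end{lemma}
\begin{proof}
Let $\Box=\partial_\tau+\nabla^*\nabla$. We have $\Box F=F\#F+Rm\#F$. The last term takes values in $\mathfrak h$. So does the part of $F\#F$ that does not involve $F^7$, because $\mathfrak h$ is a subalgebra of $\mathfrak{so}(n)$ (cf. \cite{OW}). Hence $\Box F^7=F\#F^7$, and
$$(\partial_\tau-\Delta)|F^7|_{\HS}\le CK|F^7|_{\HS}.$$
By (\ref{energy}), $\|F^7\|_{L^2}$ is nonincreasing. The two bounds on $|F^7|_{\HS}$ follow from Moser iteration and the maximum principle.

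For the derivatives we use Bernstein's method in operator form. Let $X_j=\nabla^jF$, and let $H_j=\sum_I(X_j)_I^*(X_j)_I$, summing over tensor indices. Then $|H_j|$ is comparable to $|X_j|^2$. If the lower derivatives are bounded, we have $|\Box X_j|\le C(1+|X_j|)$, so that
$$\Box H_j\le-2H_{j+1}+C(1+|H_j|)$$
as Hermitian endomorphisms. For $j=1$, this gives the short-time bound on $\nabla F$. For $\tau_0\le\tau\le\tau_0+1$, the endomorphism $Z=(\tau-\tau_0)H_j+H_{j-1}$ satisfies $\Box Z\le C(1+|Z|)$. The maximum principle and induction then give the bounds on $\nabla^jF$. With these in hand, the scalar Bernstein argument for the linear equation $\Box F^7=F\#F^7$ gives the remaining estimates.
\end{proof}

\begin{lemma}\label{lemma:trapping}
Given $K_1$, there exists $\eps>0$, independent of $V$, as follows. Suppose that a smooth connection $A(0)$ on $E$ satisfies
$$\delta(A(0))\le\eta/2,\qquad|\nabla F|\le K_1,\qquad|F^7|_{\HS}\le\eps .$$
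Then the solution of (\ref{ymf}) exists for all time and satisfies $\delta(A(\tau))\le\eta/2$. Along a sequence of times it converges smoothly, modulo gauge, to a Yang-Mills connection.
\end{lemma}
\begin{proof}
The flow preserves invariance under $\hat G/G$, by uniqueness. As long as $\delta<\eta$, we have $|F|\le K$. Lemma \ref{lemma:flow} then bounds $|\nabla F|$ and gives $|F^7|\le C\eps$. By interpolation and (\ref{trap}),
$$\delta(A(\tau))\le C\eps^{1-\kappa}\le\eta/2$$
if $\eps$ is small. By continuity, this persists as long as the solution exists. The curvature thus stays bounded, so the solution exists for all time \cite[Appendix A]{DW}. Since $\int_0^\infty\|d^*F\|_{L^2}^2\,d\tau<\infty$, the last statement follows from Lemma \ref{lemma:flow} and Uhlenbeck's compactness theorem \cite{Uhl}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
Let $V\to T$ have rank $N$ and a connection $B_N$ with curvature
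$$F_{B_N}=-\frac{2\pi i}{N}\,dy_1\wedge dy_2\otimes\mathrm{Id}.$$
For example, push forward a line bundle of degree one from an $N$-fold cover of the $(y_1,y_2)$-torus. By Chern-Weil theory, every connection on $V$ has $\sup|F_B|\ge2\pi/N$. Therefore
\begin{equation}\label{lowerbound}
\delta(A)\ge2\pi/N\qquad\text{for every connection }A\text{ on }E.
\end{equation}

Take $A(0)=\bA_{B_N}$. Then $\delta(A(0))\le C/N$, and (\ref{Q3}) gives $|F^7|\le C/N$. Since $E$ has rank $4N$, we get
$$|F^7_{A(0)}|_{\HS}\le C/\sqrt N .$$
The family $\fa_k$ is smooth and $F_{B_N}$ is parallel. So $A(0)$ is smooth, and $|\nabla F_{A(0)}|$ is bounded independently of $N$.

For large $N$, Lemma \ref{lemma:trapping} applies and produces a Yang-Mills connection $A_\infty$. It satisfies (\ref{mainbounds}) by Lemma \ref{lemma:flow}. By (\ref{trap}) and (\ref{lowerbound}), we have $\|F^7\|_{C^{0,\kappa}}\ge (CN)^{-1}$ throughout the flow, and hence in the limit. So $A_\infty$ is not an instanton.

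Decompose $A_\infty$ into irreducible summands. Each is Yang-Mills and satisfies (\ref{mainbounds}), and at least one is not an instanton. We let $A_N$ be such a summand. \qed

\subsection{Proof of Theorem \ref{thm:stable}}
Here $\hat G=G$, so the estimates above apply to all connections on $E$. With $V$ and $A(0)$ as before, let $\mathcal K$ be the set of smooth Yang-Mills connections on $E$ with
$$\delta(A)\le\eta/2,\qquad\YM(A)\le\YM(A(0)).$$
This set contains $A_\infty$. Its elements are stationary solutions of (\ref{ymf}), so they satisfy (\ref{mainbounds}) by Lemma \ref{lemma:flow}. Hence $\mathcal K$ is compact modulo gauge, and it contains an element $A$ of least energy.

By (\ref{mainbounds}) and (\ref{trap}), we have $\delta(A)\le C/\sqrt N$. So if $N$ is large, every smooth $A'$ sufficiently close to $A$ in $C^2$ satisfies the hypotheses of Lemma \ref{lemma:trapping}, with $K_1=C_1+1$. If we had $\YM(A')<\YM(A)$, the flow from $A'$ would produce an element of $\mathcal K$ with less energy than $A$. Thus $A$ is a local minimizer. It is not an instanton, by (\ref{trap}) and (\ref{lowerbound}). Each summand of a local minimizer is a local minimizer, so we may again pass to an irreducible one.

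Finally, fix a large $N$, and let $\Psi'$ be a torsion-free $\Gtwo$-structure close to $\tilde\Psi_t$ in $C^\infty$. We may assume that the two projections onto $\Lambda^2_7$ differ by at most $N^{-2}$ in $C^1$. Replacing one by the other introduces an error $CN^{-2}$ in (\ref{trap}), which can be absorbed using (\ref{lowerbound}). The bound $|F^7_{A(0)}|\le C/N$ persists, and so do the estimates of Lemma \ref{lemma:flow}. The entire argument of this section therefore applies to $\Psi'$. \qed

\appendix

\section{Construction of the orbifolds}\label{app}

We prove Lemma \ref{lemma:orbifolds}. In each case $G$ and $\hat G$ are the lifts to $\R^n$ of finite groups acting on a torus.

\subsection{The case $n=7$}
Let $\Lambda\subset\Z^4$ be the lattice of vectors with even coordinate sum. Let $b=(12)(34)$ and $c=(13)(24)$ act on $\R^4$ by permuting coordinates. They act on $\Lambda^2_+\R^4$ as rotations by $\pi$ about two orthogonal axes. Choose a hyperk\"ahler triple with $\omega_1$ fixed by $b$ and $\omega_2$ fixed by $c$, and take the $\Gtwo$-structure $dy_{123}-\sum dy_i\wedge\omega_i$. It is preserved by the commuting involutions of $T\times\R^4/\Lambda$
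\begin{align*}
\alpha(y,z)&=(y_1,\ y_2,\ y_3,\ e_1-z),\\
\beta(y,z)&=(y_1,\ -y_2,\ -y_3,\ bz),\\
\gamma(y,z)&=(-y_1,\ y_2,\ \tfrac12-y_3,\ cz).
\end{align*}
Let $G=\hat G$ be the lift of the group they generate. Put $\Phi=\langle\Lambda,\alpha\rangle$ and $y_0=(\frac12,\frac12,0)$. Then (2) is clear.

(1) The elements $\beta\gamma$ and $\alpha\beta\gamma$ translate $y_3$ by $\frac12$, so act freely. A fixed point of $\alpha\beta$ would have $z+bz\in e_1+\Lambda$. This is impossible, since an integer vector of the form $z+bz$ has even sum. The same applies to $\alpha\gamma$. So only $\alpha,\beta,\gamma$ have fixed points, and their fixed sets are disjoint. Products of half-turns lifting the same involution give all translations in $\Lambda$ and $\Z^3$, so half-turns generate $G$. Finally, $\R^7$ is a sum of seven distinct real characters, so there is no invariant 2-form.

(3) Set $\chi(v)=(-1)^{v_1}$ on $\Lambda$, and $\chi(\alpha)=1$. The conjugates restrict to $(-1)^{v_j}$ for $j=1,\dots,4$, and these are distinct on $\Lambda$.

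(4) The map $\sigma$ commutes with $\alpha,\beta,\gamma$ on the torus. On $\R^7$, the element $\sigma\alpha\sigma^{-1}$ differs from $\alpha$ by the translation $-2e_1$, on which $\chi=1$. The point $(\frac14,\frac14,0;0)$ is not in $S$.

(5) It suffices to show that the stabilizer in $\langle\alpha,\beta,\gamma,\sigma\rangle$ of each fixed 3-torus is generated by the involution that fixes it. We can then choose $J$ arbitrarily on one torus in each orbit.

A torus fixed by $\alpha$ is given by a point $z$ such that $2z\in\Z^4$ has odd sum. For such a point, $2z\notin\Lambda$, and $z\pm gz\notin\Z^4$ for $g=b,c,bc$. This proves the claim for $\alpha$. A torus fixed by $\beta$ is labelled by $y_2,y_3\in\{0,\frac12\}$ and by the parity of the integer $z_1-z_2+z_3-z_4$. Now $\sigma$ changes the first label, $\gamma$ preserves the first and changes the second, and $\alpha$ changes only the third. This proves the claim for $\beta$. For $\gamma$, use the labels $y_1$, $y_3$, and the parity of $z_1-z_3+z_2-z_4$, with the elements $\sigma,\beta,\alpha$.

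\subsection{The case $n=8$}
Use coordinates $(y_1,y_2,u_1,u_2,u_3,v_1,v_2,v_3)$ on $\R^8/\Z^8$. Take the $\Spin(7)$-structure induced by the standard Calabi-Yau structure for the complex coordinates $y_1+iy_2$ and $u_j+iv_j$. In the following table, the symbols $+,-,+',-'$ denote the maps $x\mapsto x$, $-x$, $\frac12+x$, $\frac12-x$.
$$
\begin{array}{c|cc|ccc|ccc}
 &y_1&y_2&u_1&u_2&u_3&v_1&v_2&v_3\\ \hline
\alpha&+&-&+&+&+&-&-&-\\
\beta&-&+&-&-&-&+&+&+\\
f_1&+&+&+&-'&-&+'&-&-\\
f_2&+&+&-&+&-'&-&+'&-\\ \hline
c_1&+&+&+&+&+'&+'&+'&+'\\
c_2&+&+&+'&+'&+&+'&+&+\\ \hline
\sigma&-'&-'&-&-&-&-&-&-
\end{array}
$$
These are commuting involutions preserving the $\Spin(7)$-structure. Let $G$ be the lift of $\langle\alpha,\beta,f_1,f_2\rangle$, and obtain $\hat G$ by adjoining $c_1$ and $c_2$. Put $\Phi=\langle\Z^6,f_1,f_2,c_1,c_2\rangle$. Then (2) is clear.

(1) An element has fixed points exactly when it has no entry $+'$. Among the nontrivial elements of $\langle\alpha,\beta,f_1,f_2\rangle$, this leaves
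$$\alpha,\quad\beta,\quad\alpha\beta,\quad\alpha f_1,\quad\alpha f_2 .$$
The fixed points of $\alpha\beta$ are all fixed by $\alpha$ and $\beta$, and $\langle\alpha,\beta\rangle$ is the only noncyclic subgroup consisting of elements with fixed points. So the stabilizers are as claimed. Half-turns lifting $\alpha$ and $\beta$ generate a group containing $\Z^8$, so half-turns generate $G$. The eight coordinates carry distinct characters, so there is no invariant 2-form.

(3) Define $\chi=(-1)^{u_1+v_1+v_2+v_3}$ on $\Z^6$. The commutator of lifts of two rows is an integer translation. To compute $\chi$ on it, count the ordered occurrences of a minus sign in one row and a prime in the other, in the columns $u_1,v_1,v_2,v_3$; the value is $-1$ if the count is odd. The count is even for every pair among $f_1,f_2,c_1,c_2$. So $\chi$ is trivial on $[\Phi,\Phi]$, and it extends to a character of $\Phi$. By the same rule, conjugation by $\alpha$ and by $\beta$ multiplies $(\chi(c_1),\chi(c_2))$ by $(-1,-1)$ and $(1,-1)$, respectively. The four conjugates are therefore distinct on translations.

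(4) For a generator $g$ of $\Phi$, the product $\sigma g\sigma^{-1}g$ is an integer translation, which is odd exactly in the columns where $g$ has the entry $-'$. These columns can only be $u_2$ or $u_3$, so $\chi(\sigma g\sigma^{-1}g)=1$. Every point of $S$ has $y_1$ or $y_2$ in $\frac12\Z$, so the fixed point of $\sigma$ is not in $S$.

(5) Write $C(x)=\cos2\pi x$ and $Z(x)=\sin2\pi x$. Assign 2-forms to the four involutions as follows:
$$
\begin{array}{ll}
\alpha:&C(y_2)\,C(v_2)\,C(v_3)\ dy_2\wedge dv_1,\\
\beta:&C(y_1)\,C(u_1)\,C(u_2)\ dy_1\wedge du_2,\\
\alpha f_1:&C(y_2)\,Z(u_2)\,C(u_3)\,Z(v_1)\ dy_2\wedge du_2,\\
\alpha f_2:&C(y_2)\,Z(u_3)\,Z(v_2)\ dy_2\wedge du_1.
\end{array}
$$
A minus sign in the table reverses $dx$ and $Z(x)$, while a prime reverses $C(x)$ and $Z(x)$. One reads off that each form is invariant under the first six rows and is reversed by $\sigma$. Along every component of the corresponding fixed set, the form is a constant decomposable 2-form of unit length on the normal space. Let $J_\iota$ be the complex structure whose K\"ahler form is twice its self-dual part. \qed

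\end{document}
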